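\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\OU}{\Omega^{\mathrm U}}
\newcommand{\OSp}{\Omega^{\mathrm{Sp}}}
\newcommand{\RR}{\mathbf R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Bock}{Bock}

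\title{\bfseries Failure of the Hattori--Stong Theorem\\ in Symplectic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the symplectic Hattori--Stong conjecture: the integrality conditions of real K-theory do not characterize the characteristic numbers of stably quaternionic manifolds. The counterexamples come from the universal two-valued formal group $z^2-\Theta_1(x,y)z+\Theta_2(x,y)=0$. Put
\[
X=\prod_{i\in\{16,64,256\}}\ \prod_{j\in\{8,32,128\}}[x^iy^j]\,\Theta_2(x,y)\ \in\ \OU_{5976}.
\]
The class $2X$ satisfies all the $\KO$-integrality conditions, but contains no stably quaternionic manifold. There are such examples in infinitely many dimensions. They are detected by a new family of congruences modulo $4$ for symplectic Pontryagin numbers. Consequently, the Stong ring modulo the image of symplectic cobordism is not annihilated by $2$, and the Adams--Novikov spectral sequence of $\MSp$ does not degenerate at $E_4$.
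\end{abstract}

\tableofcontents

\section{Introduction}

Which systems of integers are the characteristic numbers of a closed manifold with a given stable structure? For stably complex manifolds the Hattori--Stong theorem gives the answer: the only restriction is the integrality of the K-theory indices \cite{Hat66,Sto65}. Stong found answers of the same kind for $\mathrm{SU}$ and spin manifolds, using real K-theory \cite{Sto66}. For stably quaternionic manifolds the question amounts to determining the ring $\OSp_*/\Tors$. Here and below, lower indices denote real dimensions.

The expected answer was again given by real K-theory. The group $\KO_{4n}(\MSp)$ is free abelian, and the coordinates of the Hurewicz image of a manifold in this group are its $\KO$-characteristic numbers. Put
\[
\mathcal K_{4n}=(\OSp_{4n}\otimes\Q)\cap\KO_{4n}(\MSp)\ \subset\ \KO_{4n}(\MSp)\otimes\Q .
\]
This is the lattice of rational classes that satisfy all the $\KO$-integrality conditions. The \emph{symplectic Hattori--Stong conjecture} asserts that
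\[
\OSp_{4n}/\Tors=\mathcal K_{4n}\qquad\text{for every }n .
\]
It goes back to Ray's work of the early 1970s and holds in low dimensions \cite{Ray72a,Ray72b,Oki76}. Floyd used K-theory numbers to bound the image of $\OSp_*$ in unoriented cobordism \cite{Flo71}. Ray's expectation that $\KO$-theory also detects the torsion was refuted by Vershinin in dimension $31$ \cite{Ver83}, see also \cite{AV12}. Kochman carried the computation of $\OSp_*$ to dimension $100$ \cite{Koc93}, and Botvinnik and Kochman found torsion of arbitrarily high order \cite{BK94}. To our knowledge, the conjecture on the torsion-free quotient has remained open.

Buchstaber and Novikov introduced two-valued formal groups as a means of describing $\OSp_*/\Tors$ inside $\OU_*$ \cite{BN71}. Let $F(u,v)$ be the universal formal group law and $\bar u$ its inverse, and put $x=u\bar u$, $y=v\bar v$. The two series
\[
z_+=F(u,v)F(\bar u,\bar v),\qquad z_-=F(u,\bar v)F(\bar u,v)
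\]
have sum $\Theta_1(x,y)$ and product $\Theta_2(x,y)$ in $\OU_*[[x,y]]$. The coefficients of $\Theta_1$ and $\Theta_2$ generate a ring $\Lambda$. It lies in the Stong ring $\St\subset\OU_*$, which consists of the classes having a nonzero multiple in the image of $\OSp_*$ \cite{Buc78}. Classes in $\St$ have integral complex K-theory numbers, and the cokernel of $\KO_{4n}(\MSp)\to\KU_{4n}(\MSp)$ is annihilated by $2$. Hence
\[
2\,\St\subset\mathcal K .
\]
The conjecture therefore predicts that twice any class of the Stong ring is quaternionic. Buchstaber and Kornev recently found exactly this behaviour for the numerators $C_n\in\Lambda$ of the two-valued logarithm: a parity condition from real K-theory prevents $C_n$ from being quaternionic, while $2C_n$ is quaternionic \cite{BK26}.

We show that the prediction fails, already in $\Lambda$. For suitable products $X$ of nine coefficients of $\Theta_2$, the class $2X$ is not quaternionic. The obstruction is a congruence modulo $4$ which real K-theory does not see.

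The proof takes place in the Adams--Novikov spectral sequence, whose zero line is $\St$. We invert, one at a time, three elements hit by $d_3$. On each of the resulting charts one has $2=0$. When the charts are glued, however, $2$ reappears as a \v Cech class $\gamma$ of degree two. If $2Y$ is quaternionic, then $\gamma Y$ must be a $d_3$-cycle modulo \v Cech coboundaries. On an explicit family of formal groups, $d_3$ becomes a linear combination of nine commuting differential operators of square zero. Their product, followed by a residue, vanishes on all $d_3$-cycles and all coboundaries, but not on $\gamma X$.

Several ingredients have predecessors. The filtration in Section~\ref{sec:parity} is a version of Vershinin's modified algebraic spectral sequence, and more detailed information about $E_2$ can be found in \cite{Ver83,Bot92,AV12}. The numerator of $\gamma$ is a triple Massey product of algebraic Ray elements \cite{Ray71}, of the kind that occurs in those works and in \cite{BK94}. Cubic formulas for $d_3$ occur there too, and in the computation of $\pi_*(\mathrm{tmf}/\!\!/\nu)$ by Devalapurkar and Rezk \cite{Dev19}. Testing cycles against a product of square-zero operators was suggested by Green's vanishing theorem for Koszul cohomology \cite{Gre84}.

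We do not determine $\OSp_*/\Tors$. In particular, we leave open whether some fixed power of $2$ multiplies all of $\St$ into it. We also make no attempt to minimize the dimension of the counterexample.

The paper is organized as follows. Section~\ref{sec:results} states the results. Section~\ref{sec:anss} describes the Adams--Novikov $E_2$-term by formal groups, gives a formula for $d_3$, and proves a parity lemma. Section~\ref{sec:family} evaluates these data on the test family. Section~\ref{sec:proof} constructs the secondary obstruction and completes the proofs.

\section{Main results}\label{sec:results}

\subsection{A secondary congruence}

Write $H_*(\MSp;\Z)=\Z[q_1,q_2,\ldots]$ with the standard generators, $|q_m|=4m$. For a partition $\omega$ of $n$ and a class $Y\in\St_{4n}$, let $m_\omega[Y]\in\Z$ be the coefficient of $q^\omega$ in the Hurewicz image of $Y$. For a stably quaternionic manifold this is, up to sign, the monomial symmetric number in the symplectic Pontryagin roots of the normal bundle.

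Call a set $A$ of three integers \emph{admissible} if its elements are at least $4$ and no two of them are consecutive. Let $\omega_A$ be the partition with eighteen parts in which each of the nine numbers
\[
2^{s-1}+2^{t-2}-1,\qquad s,t\in A,
\]
occurs twice. Its weight is
\[
n_A=9\sum_{s\in A}2^{s-1}-18 .
\]
For $A=\{4,6,8\}$ one has $4n_A=5976$.

\begin{theorem}[The congruence theorem]\label{thm:congruence}
Let $A$ be admissible, and let $M$ be a closed stably quaternionic manifold of dimension $4n_A$ whose class in $\OU_*$ is divisible by $2$. Then
\[
m_{\omega_A}[M]\equiv0\pmod 4 .
\]
\end{theorem}

The proof is given in Section~\ref{sec:residue}.

\subsection{Counterexamples from the two-valued law}

For $s,t\in A$ put
\begin{equation}\label{eq:XA}
e_{st}=[x^{2^s}y^{2^{t-1}}]\,\Theta_2(x,y),\qquad X_A=\prod_{s,t\in A}e_{st}\in\Lambda_{4n_A}.
\end{equation}

\begin{theorem}[Failure of the symplectic Hattori--Stong conjecture]\label{thm:main}
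For every admissible $A$, the number $m_{\omega_A}[X_A]$ is odd. The class $2X_A$ belongs to $\mathcal K$, but does not belong to the image of $\OSp_*$, even after localization at $2$.
\end{theorem}

Thus $\OSp_{4n_A}/\Tors$ is not a direct summand of $\KO_{4n_A}(\MSp)$, and the order of $X_A$ in $\St/(\OSp_*/\Tors)$ is divisible by $4$. The proof is given in Section~\ref{sec:residue}.

\subsection{Higher Adams--Novikov differentials}

For $\KO$ and $\mathrm{MSU}$, the differential $d_3$ is the only nonzero Adams--Novikov differential. For $\MSp$ this is false even on the zero line.

\begin{theorem}\label{thm:differential}
In the Adams--Novikov spectral sequence of $\MSp$, the class $2X_A$ is a $d_3$-cycle and does not survive to $E_8$.
\end{theorem}

The proof is given in Section~\ref{sec:residue}.

\section{The Adams--Novikov spectral sequence}\label{sec:anss}

From now on everything is localized at $2$. We first interpret the $E_2$-term as the cohomology of a groupoid. We then attach to each class a function on this groupoid and compute the effect of $d_3$ on these functions. Finally, we show that half of the bidegrees disappear after localization.

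\subsection{Pairs and their invariants}

A \emph{pair} $(F,Q)$ over a ring consists of a formal group law $F$ and a series $Q(X)=X+\sum_{m\ge1}q_mX^{m+1}$. We always write
\[
X=u\bar u,\qquad x=Q(X).
\]
An isomorphism of pairs is a strict isomorphism of formal group laws that preserves the function $x$. The ring
\[
P=\MU_*(\MSp)=\OU_*[q_1,q_2,\ldots]
\]
represents pairs. Here $X$ and $x$ are the two classes on $\mathbb{HP}^\infty$ that come from $\MU$ and from $\MSp$.

Accordingly, the Adams--Novikov term $E_2^{r,2j}$ of $\MSp$ is the cohomology of the groupoid of pairs. A normalized $r$-cochain is a polynomial function of $r$ composable isomorphisms which vanishes when one of them is the identity. We call $j$ the \emph{weight}. A class has \emph{even type} if $j-r$ is even, and \emph{odd type} otherwise. Even-indexed differentials vanish, and $d_3$ is a derivation of $E_2=E_3$ which preserves the type.

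The specialization $Q(X)=X$ identifies the ring $E_2^{0}\subset P$ of invariants with $\St$, see \cite{Buc78} and \cite[\S4.1]{BK26}. The specialization $F=u+v$ is the Hurewicz map to $\Z_{(2)}[q_1,q_2,\ldots]$. For an arbitrary pair put
\[
y=Q(v\bar v),\qquad z_+=x\bigl(F(u,v)\bigr),\qquad z_-=x\bigl(F(u,\bar v)\bigr).
\]
The coefficients of $\Theta_1=z_++z_-$ and $\Theta_2=z_+z_-$, as series in $x,y$, are invariants. They correspond to the classes of the same name in $\Lambda$.

The ring $P[[u]]$ is free over $P[[x]]$ with basis $1,u$, and $u+\bar u$ is a nonzero element of the domain $(P/2)[[x]]$. Hence a series which changes sign under $u\mapsto\bar u$ is the product of $u-\bar u$ and a series in $x$. This applies to $Dx$, where $D=\partial_2F(u,0)\,d/du$ is the invariant derivation. Since $u-\bar u\equiv u+\bar u$ modulo $2$, we obtain
\begin{equation}\label{eq:chi}
Dx\equiv\chi(x)=\sum_{i\ge1}\chi_ix^i\pmod 2,
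\end{equation}
where $\chi_i\in P/2$ is an invariant of weight $2i-1$. The same remark, in two variables, shows that
\[
U(x,y)=\frac{z_+-z_-}{Dx\cdot Dy}
\]
is a series in $x,y$ with invariant coefficients in $P$ and with constant term $-1$. Therefore
\begin{equation}\label{eq:chichi}
\Theta_1(x,y)/U(x,y)\equiv\chi(x)\chi(y)\pmod 2 .
\end{equation}

\subsection{Evaluation at the formal inverse}

The series $\iota(u)=-\bar u$ is a natural isomorphism from $(F,Q)$ to $(-F(-u,-v),Q)$. Passing to the second pair multiplies a cochain of weight $j$ by $(-1)^j$. Naturally isomorphic functors act equally on cohomology, so
\begin{equation}\label{eq:twotorsion}
2E_2^{r,2j}=0\qquad\text{for odd }j .
\end{equation}

Modulo $2$, the series $\iota$ is an automorphism of order two which commutes with all isomorphisms. Restriction to the group $\Z/2$ that it generates gives a ring homomorphism
\[
\rho\colon E_2\longrightarrow P/2,\qquad \rho(\xi)=\xi(\iota,\ldots,\iota),
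\]
whose values are invariants. Let $\fn\subset P/2$ be the ideal generated by the coefficients of $F(u,v)-u-v$. Since $\iota$ is the identity modulo $\fn$ and cochains are normalized,
\begin{equation}\label{eq:order}
\rho(E_2^{r})\subset\fn^r .
\end{equation}

Let $f\in P$ have odd weight and be invariant modulo $2$. Its Bockstein $\Bock f\in E_2^1$ is the class of the cocycle $(\eta_Rf-f)/2$. Evaluation at $\iota$ gives $-f$, so
\begin{equation}\label{eq:bock}
\rho(\Bock f)=f\bmod 2 .
\end{equation}

\subsection{The first differential}

For $f\in P/2$ define $Tf$ by
\[
f\bigl(F,\ Q+\eps(\chi(Q)+\chi_1Q)\bigr)=f(F,Q)+\eps\,Tf(F,Q),\qquad\eps^2=0 .
\]
This is the effect of the substitution $x\mapsto x+\eps(\chi(x)+\chi_1x)$. Since $\chi$ has invariant coefficients, $T$ takes invariants to invariants.

\begin{lemma}[The formula for $d_3$]\label{lem:d3}
If $\xi\in E_2^{r,2j}$ has even type, then
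\[
\rho(d_3\xi)=T\rho(\xi)+\frac{j-r}{2}\,\chi_1\rho(\xi).
\]
\end{lemma}

\begin{proof}
Both sides are invariants in the polynomial ring $P/2$. Over an algebraically closed field of characteristic $2$, a pair with $\chi_1\ne0$ has height one. It is therefore isomorphic to a pair with $F=u+v+\beta uv$. So it suffices to check the identity for this law, that is, in $\KU_*(\MSp)/2=\F[\beta^{\pm1},q_1,q_2,\ldots]$.

The Adams--Novikov spectral sequence maps to the homotopy fixed point spectral sequence of
\[
\KO\wedge\MSp=(\KU\wedge\MSp)^{h\Z/2},
\]
and complex conjugation acts on the formal group by $\iota$. The target has $E_2$-term $\Z_{(2)}[\beta^{\pm2},\eta,q_1,q_2,\ldots]/(2\eta)$. The $q_m$ come from $\KO_*(\MSp)$, and $d_3(\beta^2)=\eta^3$. The map $\rho$ sends $\eta$ to $\beta$. Thus $d_3$ multiplies the value of $\rho$ on a monomial $\eta^r\beta^{2k}q^\omega$ by $k\beta$, where
\[
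k=\frac{j-r}2-|\omega| .
\]
On the other hand, $DX\equiv\beta X$ modulo $2$. Hence $\chi(Q(X))=\beta XQ'(X)$, $\chi_1=\beta$, and $Tq_m=m\beta q_m$. So $T$ multiplies the same value by $|\omega|\beta$, and the identity follows.
\end{proof}

\subsection{Parity after localization}\label{sec:parity}

\begin{lemma}[The parity lemma]\label{lem:parity}
Let $\theta\in E_2^1$ have even type. Then every element of $E_2$ of odd type is annihilated by a power of $\theta$.
\end{lemma}

\begin{proof}
\emph{Reduction to finite Hopf algebroids.} We may use $2$-typical pairs. They are represented by $P'=\Z_{(2)}[v_j,q_m]$, and their isomorphisms by $P'[t_1,t_2,\ldots]$, where $|v_j|=|t_j|=2^{j+1}-2$. Put $g_j=\eta_R(q_{2^j-1})$.

Modulo the ideal generated by $2$ and all $v_j,q_m$, the law is additive and $x=u^2$. The substitution $u=\sum t_ju'^{\,2^j}$ gives $x=\sum t_j^2(u'^{\,2})^{2^j}$, so $g_j\equiv t_j^2$ modulo this ideal. Since $|g_j|=2|t_j|<|t_{j+1}|$, the element $g_j$ is a quadratic polynomial in $t_j$ over $P'[t_1,\ldots,t_{j-1}]$ with unit leading coefficient. Hence, after a faithfully flat extension, every pair is isomorphic to a $2$-typical pair with $q_{2^j-1}=0$ for all $j$. By change of rings \cite{Hov02}, $E_2=\Ext_\Gamma(C,C)$, where
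\[
C=P'/(q_{2^j-1}:j\ge1),\qquad\Gamma=C[t_1,t_2,\ldots]/(g_1,g_2,\ldots).
\]
Let $C_n\subset C$ be generated by the generators of degree less than $|t_{n+1}|$, and put $\Gamma_n=C_n[t_1,\ldots,t_n]/(g_1,\ldots,g_n)$. For degree reasons these are Hopf algebroids, and their union is $(C,\Gamma)$. It suffices to prove, for fixed $n$, that $\Ext^r_{\Gamma_n}(C_n,C_n)$ has no elements of odd type when $r$ is large.

\emph{The associated graded complex.} Filter by powers of the invariant ideal $\fm\subset C_n$ generated by $2$ and the polynomial generators. The quotient $\Gamma_n/\fm$ is exterior on the primitive elements $t_1,\ldots,t_n$. We obtain a spectral sequence starting from the cohomology of
\begin{equation}\label{eq:mass}
\F[w_1,\ldots,w_n]\otimes\Sym(\fm/\fm^2),\qquad d=\sum_jw_j\lambda_j .
\end{equation}
Here $w_j=[t_j]$, and $\lambda_j$ is the derivation dual to $t_j$. The cobar complex is finitely generated over $\Z_{(2)}$ in each bidegree. Hence $\Ext$ vanishes in every bidegree in which the cohomology of \eqref{eq:mass} does.

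The space $\fm/\fm^2$ has a basis consisting of the classes $h_0,h_1,\ldots,h_n$ of $2,v_1,\ldots,v_n$ and of the $q_m$. For distinct $i,j\in\{1,\ldots,n\}$ write $q_{ij}=q_{2^{i-1}+2^{j-1}-1}$. Then
\[
\lambda_jh_j=h_0,\qquad\lambda_jq_{ij}=h_i,
\]
and all other values of the $\lambda_j$ on the basis are zero. The last assertion follows from degrees and from the invariance of $(2,v_1,\ldots,v_n)$. The first formula is $\eta_Rv_j=v_j+2t_j+\cdots$. For the second, work over $\F[v_i,t_j]/(v_i^2,t_j^2)$. There $u+\bar u=v_iX^{2^{i-1}}$, and the substitution $u\mapsto u+_Ft_ju^{2^j}$ replaces $X$ by $X+v_it_jX^{2^{i-1}+2^{j-1}}$.

\emph{Localization.} Invert one variable $w_s$ in \eqref{eq:mass}. For $i,j\ge1$ different from $s$, replace $h_j$ and $q_{ij}$ by
\[
h_j'=h_j+w_jh_s/w_s,\qquad q_{ij}'=q_{ij}+(w_iq_{sj}+w_jq_{si})/w_s .
\]
Then $dh_s=w_sh_0$ and $dq_{sj}=w_sh_j'$, and all other generators are cocycles. The localized cohomology is therefore generated over $\F[w_1,\ldots,w_n][w_s^{-1}]$ by $h_s^2$, the $q_{sj}^2$, the $q_{ij}'$, and the remaining $q_m$. All these have even type.

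The cohomology of \eqref{eq:mass} is a finitely generated module over the Noetherian ring generated by the $w_j$ and the squares of the basis elements. Its odd-type part is a submodule, and we have shown that it is annihilated by a power of each $w_s$. Hence it vanishes in large cohomological degree.
\end{proof}

\section{Leading forms on a test family}\label{sec:family}

Fix an admissible set $A$. We evaluate $\rho$ on a family of pairs close to the additive law and keep the terms of lowest order. This turns $d_3$ into a differential operator with constant coefficients. We then compute the leading forms of the classes needed in Section~\ref{sec:proof}.

\subsection{The family}

Put $k=\F[a_s:s\in A]$, and let $\fa$ be the ideal generated by the $a_s$. The expression
\[
F_0(u,v)=u+v+\sum_{s\in A}a_s(uv)^{2^{s-1}}
\]
is a formal group law modulo $\fa^9$, because the sum is biadditive and is a polynomial in $u^8,v^8$. The Lazard ring is polynomial, so we can choose a formal group law $F_A$ over $k$ congruent to $F_0$ modulo $\fa^9$. For this law, modulo $\fa^9$, one has $D\equiv d/du$ and
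\begin{equation}\label{eq:sigma}
DX\equiv u+\bar u\equiv\sigma(X),\qquad\text{where}\quad\sigma(X)=\sum_{s\in A}a_sX^{2^{s-1}} .
\end{equation}

Introduce three variables $b_{st}=b_{ts}$, for $s\ne t$ in $A$, and nine variables $c_{st}$, for $s,t\in A$. Put
\[
\mathcal O=k[b_{st},c_{st}]/(b_{st}^4,c_{st}^4),
\]
\[
Q_A(X)=X+\sum_{s<t}b_{st}X^{2^{s-1}+2^{t-1}}+\sum_{s,t}c_{st}X^{2^{s-1}+2^{t-2}} .
\]
By admissibility, the twelve exponents are distinct, are divisible by $4$, and each is a sum of two different powers of $2$. In particular, $Q_A'=1$ and $x^4=X^4$.

For $\xi\in E_2^r$, the element $\rho(\xi)(F_A,Q_A)$ lies in $\fa^r\mathcal O$ by \eqref{eq:order}. Its component of degree $r$ in the $a_s$ is the \emph{leading form} $\bar\xi$. The map $\xi\mapsto\bar\xi$ is a ring homomorphism $E_2\to\mathcal O$. For $Y\in\St_{4n_A}$, the form $\bar Y$ does not involve the $a_s$, and
\begin{equation}\label{eq:number}
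\Bigl[\prod_{s,t}c_{st}^2\Bigr]\bar Y=m_{\omega_A}[Y]\bmod2 .
\end{equation}

\subsection{Differential equations for leading forms}

Let $\partial_{st}=\partial/\partial c_{st}$, and let $\partial_{st}^{(2)}$ be the second divided derivative in $c_{st}$. Choose a cyclic permutation $s\mapsto s^+$ of $A$, and put
\[
\nabla_{st}=
\begin{cases}
\partial_{st}^{(2)}+\partial_{ss}\partial_{ts},&t=s^+,\\
\partial_{st}^{(2)},&t\ne s^+ .
\end{cases}
\]
These nine operators on $\mathcal O$ commute and have square zero.

\begin{proposition}\label{prop:equations}
For every $\xi\in E_2^r$ and every $t\in A$,
\begin{equation}\label{eq:first}
\sum_{s\ne t}a_s\frac{\partial\bar\xi}{\partial b_{st}}=0,\qquad\sum_{s}a_s\partial_{st}\bar\xi=0 .
\end{equation}
If $\xi$ has even type, then
\begin{equation}\label{eq:d3bar}
\overline{d_3\xi}=\sum_{s,t\in A}a_s^2a_t\nabla_{st}\bar\xi .
\end{equation}
\end{proposition}

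\begin{proof}
Put $f=\rho(\xi)$. Then $f(F_A,Q)$ is a polynomial in the $q_m$ with coefficients in $\fa^r$. For a series $\delta(X)$, write $\partial_\delta f$ and $\partial_\delta^{(2)}f$ for the coefficients of $\eps$ and $\eps^2$ in $f(F_A,Q_A+\eps\delta)$.

Let $j\ge3$, let $\eps^4=0$, and put $g(u)=u+\eps u^{2^j}$. This series is additive, and $g(u)^8=u^8$. It therefore carries $F_A$ to a law $F'$ congruent to $F_A$ modulo $\fa^8$. Since $f\in\fn^r$, we get
\[
f(F',Q_A)\equiv f(F_A,Q_A)\pmod{\fa^{r+7}} .
\]
Write $X'(X)=g(u)g(\bar u)$. The pairs $(F_A,Q_A\circ X')$ and $(F',Q_A)$ are isomorphic, so $f$ takes the same value on them. Moreover,
\[
X'=X+\eps\bigl((u+\bar u)u^{2^j}+u(u+\bar u)^{2^j}\bigr)+\eps^2X^{2^j}.
\]
Using $u^2=X+u(u+\bar u)$ and \eqref{eq:sigma}, we obtain
\[
X'\equiv X+\eps\sigma X^{2^{j-1}}+\eps^2X^{2^j}\pmod{\fa^5}.
\]
Since $(X'-X)^4=0$, we have $Q_A\circ X'=Q_A+X'-X$. Comparison of the coefficients of $\eps$ and $\eps^2$ now gives
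\begin{equation}\label{eq:invariance}
\partial_{\sigma X^{2^{j-1}}}f\equiv0,\qquad
\partial_{X^{2^j}}f\equiv\partial^{(2)}_{\sigma X^{2^{j-1}}}f\pmod{\fa^{r+5}} .
\end{equation}
In particular, $\partial_{X^{2^j}}f\in\fa^{r+2}\mathcal O$.

Take the component of degree $r+1$ in the first congruence. For $j=t-1$ it is the second equation in \eqref{eq:first}. For $j=t$ it is the first equation, because the additional term $a_t\partial_{X^{2^t}}f$ lies in $\fa^{r+3}\mathcal O$.

On our family, $\chi(Q_A)\equiv\sigma$ and $\chi_1\equiv0$ modulo $\fa^9$. Lemma~\ref{lem:d3} therefore gives
\[
\rho(d_3\xi)\equiv\sum_ta_t\,\partial_{X^{2^{t-1}}}f\pmod{\fa^{r+9}} .
\]
The second congruence in \eqref{eq:invariance}, with $j=t-1$, yields
\[
\overline{d_3\xi}=\sum_ta_t\Bigl(\sum_sa_s^2\partial_{st}^{(2)}+\sum_{s<p}a_sa_p\partial_{st}\partial_{pt}\Bigr)\bar\xi .
\]
Apply $a_p\partial_{pt}$, for each $p\in A$, to the second equation in \eqref{eq:first}. It follows that, for fixed $t$, the three terms $a_sa_p\partial_{st}\partial_{pt}\bar\xi$ are equal. Their sum is thus equal to any one of them. Choosing the term with $\{s,p\}=\{t,t^+\}$ gives \eqref{eq:d3bar}.
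\end{proof}

\subsection{Three families of classes}

For $s\in A$, choose a homogeneous lift $\kappa_s\in P$ of $\chi_{2^{s-1}}$. For $s\ne t$, let $\zeta_{st}$ be the coefficient of $x^{2^{s-1}}y^{2^{t-1}}$ in $\Theta_1/U$. This is an invariant, and by \eqref{eq:chichi} we can put
\[
\theta_s=\Bock\kappa_s\in E_2^1,\qquad\mu_{st}=\frac{\kappa_s\kappa_t-\zeta_{st}}2\in P .
\]
The class $\theta_s$ has even type, and $2\theta_s=0$.

\begin{lemma}\label{lem:values}
One has $\bar\theta_s=a_s$ and $\bar e_{st}=c_{st}^2$. Moreover, $\mu_{st}(F_A,Q_A)\equiv b_{st}$ modulo $\fa$.
\end{lemma}

\begin{proof}
By \eqref{eq:sigma} and $x^4=X^4$, we have $\chi(x)\equiv\sigma(x)$ modulo $\fa^9$. Together with \eqref{eq:bock}, this proves the first formula.

Modulo $\fa$, the law is additive and $z_+=z_-=G(x,y)$, where
\begin{align*}
G(x,y)&=Q_A\bigl(Q_A^{-1}(x)+Q_A^{-1}(y)\bigr)\\
&=x+y+\sum_{s\ne t}b_{st}\,x^{2^{s-1}}y^{2^{t-1}}
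+\sum_{s,t}c_{st}\bigl(x^{2^{s-1}}y^{2^{t-2}}+x^{2^{t-2}}y^{2^{s-1}}\bigr).
\end{align*}
Hence $\Theta_2=G^2$ modulo $\fa$, and $\bar e_{st}=c_{st}^2$.

To evaluate $\mu_{st}$, take the additive law over $\Z_{(2)}$ and the evident integral lift of $Q_A$. The elements $\kappa_s$ have odd weight and therefore vanish. We have $z_\pm=Q_A(-(u\pm v)^2)$. For $n$ divisible by $4$,
\[
\frac{(u+v)^{2n}+(u-v)^{2n}}2\equiv(u^2+v^2)^n,\qquad
\frac{(u+v)^{2n}-(u-v)^{2n}}{4uv}\equiv0\pmod2 .
\]
Thus $\Theta_1/2\equiv G$ and $U\equiv1$ modulo $2$. So $\mu_{st}$ reduces to the coefficient of $x^{2^{s-1}}y^{2^{t-1}}$ in $G$, which is $b_{st}$.
\end{proof}

We next form a Massey product of $2$ with the three classes $\theta_s$. Let $N_s$ be the $P$-submodule of $(P\otimes\Q)\{1,\nu_s\}$ with basis $1$ and $n_s=\nu_s+\kappa_s/2$, where $1$ and $\nu_s$ are invariant. It is a comodule, and as an extension of $P$ by $P$ it represents $\theta_s$. Put
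\[
N=\bigotimes_{s\in A}N_s,
\]
and let $N'\subset N$ be spanned by the products of at most two of the $n_s$. The quotient $N/N'$ is a shifted copy of $P$.

\begin{lemma}[The Massey product]\label{lem:massey}
Multiplication by $2$ on $P$ extends to a comodule map $\mu\colon N'\to P$. The pushout of $0\to N'\to N\to N/N'\to0$ along $\mu$ is a class $\Phi\in E_2^1$ with
\[
\bar\Phi=\sum a_pb_{st},
\]
where the sum is over the three decompositions $A=\{p\}\sqcup\{s,t\}$.
\end{lemma}

\begin{proof}
Define a comodule map $\mu\colon N\otimes\Q\to P\otimes\Q$ on the invariant basis by
\[
1\mapsto2,\qquad\nu_s\mapsto0,\qquad\nu_s\nu_t\mapsto-\zeta_{st}/2,\qquad\prod_s\nu_s\mapsto0 .
\]
Then $\mu(n_s)=\kappa_s$ and $\mu(n_sn_t)=\mu_{st}$, so $\mu(N')\subset P$. Furthermore,
\[
\mu\Bigl(\prod_sn_s\Bigr)=\frac f2,\qquad\text{where}\quad f=\sum\kappa_p\mu_{st}-\prod_s\kappa_s .
\]
Hence $f$ is invariant modulo $2$, and $\Phi=\Bock f$. The formula for $\bar\Phi$ follows from \eqref{eq:bock} and Lemma~\ref{lem:values}.
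\end{proof}

\section{Proof of the congruence theorem}\label{sec:proof}

We now pass from $E_2$ and $d_3$ to a necessary condition for survival to $E_8$. Applying leading forms and a residue to this condition proves all three theorems.

\subsection{The filtered spectrum}

We use the filtered $E_\infty$-ring spectrum $\RR$ given by
\[
\RR^j=\Tot\,\tau_{\ge2j}\bigl(\MSp\wedge\MU^{\wedge(\bullet+1)}\bigr),
\]
which encodes the Adams--Novikov spectral sequence \cite{GIKR22,Pst23}. For $n+r$ even, put $\pi_{n,r}\RR=\pi_n\RR^{(n+r)/2}$. The maps $\RR^{j+1}\to\RR^j$ are multiplication by an element $\tau\in\pi_{0,-2}\RR$. The associated graded ring $\RR/\tau$ is the cobar complex, so $\pi_{n,r}(\RR/\tau)=E_2^{r,n+r}$. There is an exact sequence
\begin{equation}\label{eq:les}
\pi_{n,r+2}\RR\xrightarrow{\ \tau\ }\pi_{n,r}\RR\longrightarrow E_2^{r,n+r}\xrightarrow{\ \delta\ }\pi_{n-1,r+3}\RR\xrightarrow{\ \tau\ }\pi_{n-1,r+1}\RR .
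\end{equation}
The reduction of $\delta\xi$ modulo $\tau$ is $d_3\xi$. A class $\xi$ on the zero line survives to $E_8$ if and only if $\delta\xi$ is divisible by $\tau^3$. In this indexing, even type means $n\equiv r\pmod4$.

For $s\in A$ put
\[
\alpha_s=\delta(\theta_s^2e_{ss})^2\in\pi_{*,*}\RR .
\]
Then $\tau\alpha_s=0$. Since $2\theta_s=0$, we have $d_3(\theta_s^2)=0$, so the image of $\alpha_s$ in $E_2$ is $\theta_s^4(d_3e_{ss})^2$. This image is a $d_3$-cycle of even type. By \eqref{eq:d3bar} and Lemma~\ref{lem:values}, its leading form is $a_s^{10}$.

For a nonempty subset $S\subset A$, let $\RR_S$ be obtained from $\RR$ by inverting the $\alpha_s$ with $s\in S$. Put
\[
H_S=\pi_{*,*}(\RR_S/\tau)=E_2[\alpha_s^{-1}:s\in S].
\]
These localizations have three properties.
\begin{enumerate}
\item[(a)] In $H_S$, the classes $\theta_s$ with $s\in S$ are invertible. Hence $2=0$ in $H_S$.
\item[(b)] The ring $H_S$ is concentrated in even type, by Lemma~\ref{lem:parity}.
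\item[(c)] The element $\tau$ acts as zero on $\pi_{*,*}\RR_S$. By \eqref{eq:les}, $\pi_{*,*}\RR_S$ embeds in $H_S$, and its image consists of $d_3$-cycles.
\end{enumerate}

\subsection{The secondary obstruction}

Put
\[
\gamma=\Phi\Big/\prod_{s\in A}\theta_s\in H_A .
\]
This element has bidegree $(n,r)=(2,-2)$.

\begin{proposition}[The secondary obstruction]\label{prop:obstruction}
Let $Y\in E_2^{0,4m}$, and suppose that $2Y$ survives to $E_8$. Then there are elements $z\in H_A$ and $\eta_s\in H_{A\setminus\{s\}}$ such that
\begin{equation}\label{eq:obstruction}
\gamma Y=z+\sum_{s\in A}\eta_s,\qquad d_3z=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathbf L$ be the homotopy limit of the $\RR_S$ over the nonempty subsets $S\subset A$. Then $\mathbf L/\tau$ is the limit of the $\RR_S/\tau$. There is a \v Cech spectral sequence with three columns,
\[
\bigoplus_{|S|=p+1}\pi_{n+p,\,r-p}\RR_S\Longrightarrow\pi_{n,r}\mathbf L,\qquad p=0,1,2,
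\]
and a similar one for $\mathbf L/\tau$. Denote their edge homomorphisms from the last column by
\[
\epsilon\colon\pi_{n+2,r-2}\RR_A\to\pi_{n,r}\mathbf L,\qquad
\epsilon'\colon\pi_{n+2,r-2}(\RR_A/\tau)\to\pi_{n,r}(\mathbf L/\tau).
\]

\emph{Lifting $2Y$.} By (c), multiplication by $\tau$ raises the \v Cech filtration. Hence $\tau^3$ annihilates $\pi_{*,*}\mathbf L$. By hypothesis $\delta(2Y)$ is divisible by $\tau^3$, so it vanishes in $\pi_{*,*}\mathbf L$. Thus the image of $2Y$ in $\pi_{4m,0}(\mathbf L/\tau)$ lifts to an element $w\in\pi_{4m,0}\mathbf L$.

By (a) and (c), $w$ restricts to zero in each $\RR_{\{s\}}$. The column $p=1$ contributes groups of bidegree $(4m+1,-1)$, which vanish by (b) and (c). Therefore $w=\epsilon(z)$ for some $z\in\pi_{4m+2,-2}\RR_A$. We regard $z$ as a $d_3$-cycle in $H_A$. Then $\epsilon'(z)=2Y$.

\emph{The class of $2$.} We claim that $\epsilon'(\gamma)=2$. Work with $\RR/\tau$-modules, identify a comodule with its cobar complex, and suppress the shifts of grading. Then $P$ is the unit, $N_s$ is the cofibre of $\theta_s$, and $N$ is the tensor product of these cofibres.

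Consider the cube with $P$ at every vertex and with edges given by multiplication by the $\theta_s$. It maps to the cube of localizations $\RR_S/\tau$, by division by $\prod_{s\in S}\theta_s$ at the vertex $S$. Its total fibre is dual to $N$. Hence its limit over the nonempty $S$ is dual to $\Sigma^{-1}(N/P)$, and the image of $2$ in this limit is the composite
\[
\Sigma^{-1}(N/P)\longrightarrow P\xrightarrow{\ 2\ }P .
\]
By Lemma~\ref{lem:massey}, the second map extends over $N'$. The composite therefore equals
\[
\Sigma^{-1}(N/P)\longrightarrow\Sigma^{-1}(N/N')\xrightarrow{\ \Phi\ }P .
\]
In other words, $2$ is the edge image of $\Phi$ at the vertex $A$. Signs do not matter, since $2\Phi=0$. Passing to the cube of localizations proves the claim.

\emph{Comparison.} Multiplication by $Y$ gives $\epsilon'(\gamma Y)=2Y=\epsilon'(z)$. The kernel of $\epsilon'$ consists of the images of the \v Cech differentials. The second differential starts in bidegree $(4m+1,-1)$ and is zero by (b). The image of the first differential lies in the sum of the images of the $H_{A\setminus\{s\}}$. This proves \eqref{eq:obstruction}.
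\end{proof}

\subsection{The residue}\label{sec:residue}

\begin{proposition}\label{prop:even}
If $Y\in E_2^{0,4n_A}$ and $2Y$ survives to $E_8$, then $m_{\omega_A}[Y]$ is even.
\end{proposition}

\begin{proof}
Each $\alpha_s$ is a $d_3$-cycle with leading form $a_s^{10}$. Hence leading forms extend to ring homomorphisms
\[
H_S\longrightarrow\mathcal O[a_s^{-1}:s\in S],
\]
and Proposition~\ref{prop:equations} remains valid for them. Put
\[
\Psi=\prod_{s,t\in A}\nabla_{st},
\]
and take $z$ and $\eta_s$ as in \eqref{eq:obstruction}. By \eqref{eq:d3bar},
\[
\sum_{s,t}a_s^2a_t\nabla_{st}\bar z=0 .
\]
Apply to this equation the product of eight of the nine operators. They commute and have square zero, so only one term remains, and it is a unit multiple of $\Psi\bar z$. Thus $\Psi\bar z=0$, and
\begin{equation}\label{eq:psi}
\Psi(\bar\gamma\,\bar Y)=\sum_{s\in A}\Psi\bar\eta_s .
\end{equation}

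For a decomposition $A=\{p\}\sqcup\{s,t\}$, consider the operator
\[
\Xi=\frac1{a_p}\frac{\partial}{\partial b_{st}} .
\]
On solutions of the first equation in \eqref{eq:first}, the three choices give the same operator. All terms in \eqref{eq:psi} are such solutions, because $\Psi$ commutes with that equation. The form $\bar\eta_s$ has no negative powers of $a_s$, and we may compute $\Xi\Psi\bar\eta_s$ with a choice $p\ne s$. Hence $\Xi\Psi\bar\eta_s$ has no negative powers of $a_s$ either. So the monomial $\prod_{s\in A}a_s^{-1}$ does not occur when $\Xi$ is applied to the right-hand side of \eqref{eq:psi}.

Now consider the left-hand side. Since $\bar Y$ does not involve the $a_s$, the equations \eqref{eq:first} show that all its first partial derivatives in the $b_{st}$ and $c_{st}$ vanish. By Lemmas~\ref{lem:values} and~\ref{lem:massey},
\[
\bar\gamma=\frac{\sum a_pb_{st}}{\prod_sa_s},\qquad\Xi\bar\gamma=\frac1{\prod_sa_s}.
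\]
Therefore
\[
\Xi\Psi(\bar\gamma\,\bar Y)=\frac1{\prod_sa_s}\ \Bigl(\prod_{s,t}\partial_{st}^{(2)}\Bigr)\bar Y .
\]
Comparing the coefficients of $\prod_sa_s^{-1}$ gives $\bigl(\prod\partial_{st}^{(2)}\bigr)\bar Y=0$. The constant term of this polynomial is the coefficient of $\prod c_{st}^2$ in $\bar Y$. By \eqref{eq:number}, it equals $m_{\omega_A}[Y]$ modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Write $[M]=2Y$ in $\OU_*$. Then $Y\in\St$, and $2Y$ is a permanent cycle. By Proposition~\ref{prop:even}, the number $m_{\omega_A}[M]=2m_{\omega_A}[Y]$ is divisible by $4$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:differential}]
Lemma~\ref{lem:values} gives $\bar X_A=\prod_{s,t}c_{st}^2$. By \eqref{eq:number}, the number $m_{\omega_A}[X_A]$ is odd. Proposition~\ref{prop:even} then shows that $2X_A$ does not survive to $E_8$. In particular, it is not the Hurewicz image of an element of $\OSp_*\otimes\Z_{(2)}$.

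On the other hand, $2X_A\in2\,\St\subset\mathcal K$. Finally, $d_3X_A$ has odd weight $2n_A+1$, so $d_3(2X_A)=0$ by \eqref{eq:twotorsion}.
\end{proof}

\end{document}
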